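# A Short Proof of the Coding Theorem for Estimation-Induced Outage Capacity

Claude

*Autonomous unpublished manuscript*

## Abstract

Piantanida, Matz and Duhamel gave a single-letter formula, with a strong converse, for the estimation-induced outage (EIO) capacity of a discrete memoryless channel (DMC). We give a short, self-contained proof for an arbitrary parameter set, with maximal error probability and a cost constraint. The idea is to replace every probability by its maximized likelihood. These weights do not depend on the channel, satisfy Bayes' rule exactly, and have polynomial total mass. One averaging step then yields a code for all channels at once, and the message with the lightest decoding set yields the converse.

The proof also covers encoders that use past state estimates, which the original definition allows but the original proof does not treat. For such encoders the formula can fail when the estimates carry information about the unknown parameter. We give a counterexample and the amended formula.

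## I. INTRODUCTION

When a channel is known only through an estimate, it is natural to ask for a code that works for most of the channels consistent with that estimate. Piantanida, Matz and Duhamel [1] formalized this for the family of DMCs

$$W_\theta^n(\mathbf y|\mathbf x,\mathbf s)=\prod_{i=1}^n W_\theta(y_i|x_i,s_i),\qquad \theta\in\Theta. \tag{1}$$

The parameter $\theta$ stays fixed during a block, and both terminals see an estimate $\hat\theta$ of it. The state $s_i$ is drawn anew for each letter. The transmitter sees an estimate $u_i$ of $s_i$, and the receiver sees an estimate $v_i$. The EIO capacity is the largest rate of codes that are reliable on a set of parameters of posterior probability at least $1-\gamma$. Theorem 2.2 of [1] identifies it with the best compound capacity of such a set.

### A. Motivation

Any proof faces two difficulties. In the direct part, one code must have small error for every message and for infinitely many channels. In the converse, one input distribution must be extracted from the code and serve for all the channels on which the code works.

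Both difficulties come from measuring decoding sets with probabilities that depend on $\theta$. We measure them with one weight that does not. The arguments for a single known channel then apply almost unchanged.

### B. Related Results

The proof in [1] uses a maximal code lemma for common images of sets, supported by two appendices on information-typical sets and their unions.

The shortest earlier route that we know assembles classical results. Shannon strategies [2], [3] remove the time-varying states, which leaves a problem about compound channels [4], [5]. Achievability then follows from the packing lemma and the maximum mutual information decoder [6], [7, Ch. 10]. The strong converse follows by passing to a constant-composition subcode and applying the strong converse for one channel. We use none of these coding theorems, and Section V compares the ingredients.

Feinstein-type bounds for compound channels appear in [8], which studies dispersion under regularity conditions, and in [9], where the decoder knows the channel. The closely related $\epsilon$-capacity of mixed DMCs is found in [10] by information-spectrum methods.

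Our tools have known origins:

- The greedy construction is Feinstein's [11], and decoding by empirical mutual information is Goppa's [6].
- Sums of maximized likelihoods are due to Shtarkov [12]. Lomnitz and Feder [13] use such likelihoods for channel coding with common randomness.
- Hayashi [14] builds threshold decoders from universal output distributions, with codebooks supplied by the packing lemma.
- Testing decoding sets against an auxiliary output measure is the idea of the meta-converse [15]. Hayashi [16] and Tomamichel and Tan [17] take this measure to be a mixture over types, which avoids subcodes.
- The factorization that we use for causal encoders is familiar from converses with feedback.

Our contribution is to run both halves of the proof in the maximized likelihoods. Their exact Bayes rule replaces the packing lemma by the one-line calculation (13), and a single message gives the converse for every channel.

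### C. Outline

Section II states the problem and the theorem. Section III contains the entire proof. Section IV shows by example that the hypotheses cannot be dropped, and Section V compares the proofs. The Appendix proves the amended formula, which the main theorem does not need.

## II. EIO CAPACITY AND CODING THEOREM

### A. Notation

All alphabets are finite, $\|\cdot\|$ denotes cardinality, and logarithms are natural. The set of probability distributions (PDs) on $\mathscr A$ is $\mathscr P(\mathscr A)$, and $|P-Q|=\max_a|P(a)-Q(a)|$. The empirical PD of a sequence $\mathbf t$ is $P_{\mathbf t}$, and that of a pair of sequences is $P_{\mathbf{tz}}$.

An input PD $P$ and a channel $\mathbb W$ give the joint PD $\mathbb W\circ P$. We write $I(Q)$ for the mutual information of a joint PD $Q$, and put

$$I(P,\mathbb W)=I(\mathbb W\circ P),\qquad \hat I(\mathbf t,\mathbf z)=I(P_{\mathbf{tz}}).$$

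### B. Problem Definition

We fix $\hat\theta$ and drop it from the notation. Let $\mu$ be the posterior law of $\theta$ on an arbitrary measurable space $\Theta$. Given $\theta$, the triples $(S_i,U_i,V_i)$ are i.i.d. with PD $\mu_\theta$, and $q_\theta$ denotes the PD of $U_i$. Both $W_\theta$ and $\mu_\theta$ are measurable in $\theta$. The receiver observes $Z_i=(Y_i,V_i)$ in $\mathscr Z=\mathscr Y\times\mathscr V$.

A *causal code* with $M$ messages has an encoder $X_i=\varphi_i(m,U_1,\dots,U_i)$ and disjoint decoding sets $\mathscr D_1,\dots,\mathscr D_M\subseteq\mathscr Z^n$. None of these depends on $\theta$. Every message must satisfy $\mathbb E\sum_i\Phi(X_i,U_i)\le n\Gamma$, where $\Phi:\mathscr X\times\mathscr U\to\mathbb R_+$ is the cost function and $\Gamma=\infty$ is allowed.

Let $\mathscr T$ be the set of *strategies*, that is, of maps $a:\mathscr U\to\mathscr X$. At time $i$ the encoder applies the strategy $T_i=\varphi_i(m,U_1,\dots,U_{i-1},\cdot)$ to $U_i$. A *strategy code* is a causal code in which $\mathbf T$ is a fixed word $\mathbf t_m$ for each message. The equivalent channel from $\mathscr T$ to $\mathscr Z$ is

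$$\mathbb W_\theta(y,v|a)=\sum_{s,u}\mu_\theta(s,u,v)\,W_\theta(y|a(u),s). \tag{2}$$

Fix a message and a parameter $\theta$. Since $(S_i,U_i,V_i)$ is independent of the past,

$$\Pr\nolimits_\theta(Z_i=b\mid T_1,\dots,T_i,Z_1,\dots,Z_{i-1})=\mathbb W_\theta(b|T_i). \tag{3}$$

For the same reason, the cost constraint for this message reads

$$\int c_\theta(\bar P_\theta)\,d\mu(\theta)\le\Gamma, \tag{4}$$

where $\bar P_\theta=\mathbb E_\theta P_{\mathbf T}$ and $c_\theta(P)=\sum_{a,u}P(a)q_\theta(u)\Phi(a(u),u)$.

Put $c=\int c_\theta\,d\mu$ and $\mathscr P_\Gamma=\{P\in\mathscr P(\mathscr T):c(P)\le\Gamma\}$. Let $a_0$ be a cheapest strategy, with $a_0(u)$ minimizing $\Phi(\cdot,u)$ for each $u$, and let $P_0$ be the point mass at $a_0$. We assume $c(P_0)\le\Gamma$, since otherwise there are no codes.

*Definition 2.1:* Let $0\le\gamma<1$ and $0<\epsilon<1$. Let $\Theta_\gamma$ be the family of measurable sets $\Lambda\subseteq\Theta$ with $\mu(\Lambda)\ge1-\gamma$. A rate $R\ge0$ is *$(\epsilon,\gamma)$-achievable* if, for every $\delta>0$ and all large $n$, some code has $M\ge e^{n(R-\delta)}$ and

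$$\Lambda_\epsilon:=\Big\{\theta:\ \max_m\Pr\nolimits_\theta(\mathbf Z\notin\mathscr D_m\mid m\text{ is sent})\le\epsilon\Big\}\in\Theta_\gamma. \tag{5}$$

The largest such rate is $C^{(\epsilon)}_{\rm str}$ for strategy codes and $C^{(\epsilon)}_{\rm cau}$ for causal codes. For either class, the *EIO capacity* is the limit as $\epsilon\downarrow0$.

### C. Coding Theorem

*Theorem 2.2 (EIO capacity):* Let

$$C^\star=\sup_{P\in\mathscr P_\Gamma}\ \sup_{\Lambda\in\Theta_\gamma}\ \inf_{\theta\in\Lambda}I(P,\mathbb W_\theta). \tag{6}$$

For every $0\le\gamma<1$ and $0<\epsilon<1$:

1. $C^{(\epsilon)}_{\rm str}=C^\star$.
2. If $q_\theta$ does not depend on $\theta$, then $C^\star\le C^{(\epsilon)}_{\rm cau}\le C^\star/(1-\epsilon)$.

In both cases the EIO capacity equals $C^\star$.

*Comments:* (i) The $V$-marginal of (2) does not depend on $a$. Hence $I(P,\mathbb W_\theta)=I(T;Y_\theta|V_\theta)$, and (6) is formula (10) of [1].

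(ii) Part 1 is the coding theorem and strong converse of [1]. The converse there is proved for "admissible" codes [1, Def. 3.1], which are strategy codes with typicality conditions on their words and decoding sets. We impose no such conditions. When $U$ is absent, every code is a strategy code.

(iii) The problem definition in [1] allows all causal codes, and Part 2 extends the formula to them. Its hypothesis on $q_\theta$ cannot be dropped, and the strong converse can fail for causal codes even under that hypothesis. Both facts are shown in Section IV.

### D. Impact of Past State Estimates on the EIO Capacity

If $q_\theta$ varies with $\theta$, a causal encoder can learn $q_\theta$ and adapt its input PD. The next statement shows that this is all it gains.

*Proposition 2.3:* Let $\Gamma>c(P_0)$. With no assumption on $q_\theta$, the EIO capacity for causal codes is

$$\sup_F\ \sup_{\Lambda\in\Theta_\gamma}\ \inf_{\theta\in\Lambda}I(F(q_\theta),\mathbb W_\theta), \tag{7}$$

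where $F$ ranges over the continuous maps $\mathscr P(\mathscr U)\to\mathscr P(\mathscr T)$ with $\int c_\theta(F(q_\theta))\,d\mu\le\Gamma$.

## III. PROOF OF THE CODING THEOREM AND ITS CONVERSE

Throughout, $d=\|\mathscr T\|\|\mathscr Z\|$ and $K=(n+1)^d$.

### A. Maximized Likelihoods and Empirical Information

For $\mathbf t\in\mathscr T^n$ and $\mathbf z\in\mathscr Z^n$, define the weights

$$\ell(\mathbf z)=\prod_{i=1}^nP_{\mathbf z}(z_i),\qquad \ell(\mathbf z|\mathbf t)=\prod_{i=1}^n\frac{P_{\mathbf{tz}}(t_i,z_i)}{P_{\mathbf t}(t_i)}. \tag{8}$$

Define $\ell(\mathbf t)$ and $\ell(\mathbf t|\mathbf z)$ symmetrically. The weight of a set is the sum of the weights of its elements.

*Lemma 3.1:* For all $\mathbf t$ and $\mathbf z$:

(a) $\mathbb W^n(\mathbf z|\mathbf t)\le\ell(\mathbf z|\mathbf t)$ for every channel $\mathbb W$, and $P^n(\mathbf t)\le\ell(\mathbf t)$ for every PD $P$.

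(b) $\ell(\mathbf z|\mathbf t)/\ell(\mathbf z)=\ell(\mathbf t|\mathbf z)/\ell(\mathbf t)=e^{n\hat I(\mathbf t,\mathbf z)}$.

(c) Each of $\ell(\mathscr Z^n|\mathbf t)$, $\ell(\mathscr T^n|\mathbf z)$ and $\ell(\mathscr Z^n)$ is at most $K$.

*Proof:* (a) The logarithm of $\ell(\mathbf z|\mathbf t)/\mathbb W^n(\mathbf z|\mathbf t)$ is $n$ times the divergence $\mathcal D(P_{\mathbf{tz}}\|\mathbb W\circ P_{\mathbf t})\ge0$. Likewise $\log[\ell(\mathbf t)/P^n(\mathbf t)]=n\mathcal D(P_{\mathbf t}\|P)\ge0$.

(b) All three expressions equal $\prod_iP_{\mathbf{tz}}(t_i,z_i)/[P_{\mathbf t}(t_i)P_{\mathbf z}(z_i)]$.

(c) Sort the sequences $\mathbf z$ into at most $K$ groups according to $P_{\mathbf{tz}}$. On each group, $\ell(\cdot|\mathbf t)$ agrees with $\mathbb W^n(\cdot|\mathbf t)$ for a single channel $\mathbb W$, so the group has weight at most one. The other two sums are bounded in the same way. ∎

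Mutual information is uniformly continuous on the compact set $\mathscr P(\mathscr T\times\mathscr Z)$. Given $\delta>0$, we can therefore fix $\lambda\in(0,1]$ such that

$$|Q-Q'|\le\lambda\quad\Longrightarrow\quad|I(Q)-I(Q')|<\delta. \tag{9}$$

*Lemma 3.2:* For every causal encoder, every message and every $\theta$,

$$\Pr\nolimits_\theta\big(|\hat I(\mathbf T,\mathbf Z)-I(P_{\mathbf T},\mathbb W_\theta)|\ge\delta\big)\le\eta_n:=\frac{d}{n\lambda^2}. \tag{10}$$

*Proof:* The $(a,b)$ entry of $P_{\mathbf{TZ}}-\mathbb W_\theta\circ P_{\mathbf T}$ is

$$\frac1n\sum_{i=1}^n\mathbb 1_{\{T_i=a\}}\big(\mathbb 1_{\{Z_i=b\}}-\mathbb W_\theta(b|a)\big).$$

The summands lie in $[-1,1]$. By (3), each has mean zero given the earlier ones, so the entry has second moment at most $1/n$. Apply Chebyshev's inequality to each of the $d$ entries, and then (9). ∎

### B. Fundamental Lemma

*Lemma 3.3:* Let $r$ be a real number.

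1. *Direct part:* Let $\mathscr A_1,\dots,\mathscr A_M\subseteq\mathscr T^n$ satisfy $\ell(\mathscr A_m)\ge1/2$. There are words $\mathbf t_m\in\mathscr A_m$ and disjoint sets $\mathscr D_m$ such that, for every $\theta$ and every $m$, when $\mathbf t_m$ is sent,
$$\Pr\nolimits_\theta(\mathbf Z\notin\mathscr D_m)\le\Pr\nolimits_\theta\big(\hat I(\mathbf t_m,\mathbf Z)\le r\big)+2K^2Me^{-nr}. \tag{11}$$

2. *Converse part:* Every causal code with $M$ messages has a message $m$ such that, for every $\theta$, when $m$ is sent,
$$\Pr\nolimits_\theta(\mathbf Z\in\mathscr D_m)\le\Pr\nolimits_\theta\big(\hat I(\mathbf T,\mathbf Z)>r\big)+Ke^{nr}/M. \tag{12}$$

*Proof:* 1) Let $\mathscr B(\mathbf t)=\{\mathbf z:\hat I(\mathbf t,\mathbf z)>r\}$. By Lemma 3.1(b) and (c),

$$\ell(\mathscr B(\mathbf t))\le e^{-nr}\ell(\mathscr B(\mathbf t)|\mathbf t)\le Ke^{-nr}.$$

Suppose that $\mathbf t_1,\dots,\mathbf t_{m-1}$ have been chosen, and let $\mathscr E=\bigcup_{j<m}\mathscr B(\mathbf t_j)$. By (b) and (c) again,

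$$\sum_{\mathbf t}\ell(\mathbf t)\,\ell(\mathscr E|\mathbf t)=\sum_{\mathbf z\in\mathscr E}\ell(\mathbf z)\,\ell(\mathscr T^n|\mathbf z)\le K\ell(\mathscr E)\le K^2Me^{-nr}. \tag{13}$$

Since $\ell(\mathscr A_m)\ge1/2$, some $\mathbf t_m\in\mathscr A_m$ has $\ell(\mathscr E|\mathbf t_m)\le2K^2Me^{-nr}$. By (a), the same bound holds for $\mathbb W_\theta^n(\mathscr E|\mathbf t_m)$ for every $\theta$. The choice $\mathscr D_m=\mathscr B(\mathbf t_m)\setminus\mathscr E$ gives (11).

2) The decoding sets are disjoint, so by (c) one of them has $\ell(\mathscr D_m)\le K/M$. Send this message. By (3) and the chain rule,

$$\Pr\nolimits_\theta(\mathbf t,\mathbf z)=\pi(\mathbf t,\mathbf z)\,\mathbb W_\theta^n(\mathbf z|\mathbf t),\qquad \pi(\mathbf t,\mathbf z)=\prod_{i=1}^n\Pr\nolimits_\theta(t_i|t^{i-1},z^{i-1}),$$

where conditional PDs given null events are chosen arbitrarily. Summing over $t_n,t_{n-1},\dots,t_1$ in turn shows that $\sum_{\mathbf t}\pi(\mathbf t,\mathbf z)=1$ for each $\mathbf z$. If $\hat I(\mathbf t,\mathbf z)\le r$, then $\mathbb W_\theta^n(\mathbf z|\mathbf t)\le e^{nr}\ell(\mathbf z)$ by (a) and (b). Therefore

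$$\Pr\nolimits_\theta\big(\mathbf Z\in\mathscr D_m,\ \hat I(\mathbf T,\mathbf Z)\le r\big)\le e^{nr}\ell(\mathscr D_m)\le Ke^{nr}/M,$$

which gives (12). ∎

### C. Proof of Theorem 2.2

*Achievability.* Fix $P\in\mathscr P_\Gamma$ and $\Lambda\in\Theta_\gamma$, and let $J=\inf_{\theta\in\Lambda}I(P,\mathbb W_\theta)$. Rate zero is achieved with one message, so assume $J>0$ and take $0<\delta<J/3$. Let

$$\mathscr A=\{\mathbf t:\ |P_{\mathbf t}-P|\le\lambda,\ \ P_{\mathbf t}(a)\le P(a)\text{ for all }a\ne a_0\}.$$

Every word in $\mathscr A$ meets the cost constraint, because $a_0$ is cheapest. By (9), every such word also has $I(P_{\mathbf t},\mathbb W_\theta)>J-\delta$ for all $\theta\in\Lambda$.

By the law of large numbers, a word drawn i.i.d. from $(1-\frac\lambda2)P+\frac\lambda2P_0$ lies in $\mathscr A$ with probability tending to one. Lemma 3.1(a) then gives $\ell(\mathscr A)\ge1/2$ for large $n$.

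Apply the direct part of Lemma 3.3 with $\mathscr A_m=\mathscr A$, $r=J-2\delta$ and $M=\lceil e^{n(J-3\delta)}\rceil$. By (10) and (11), for every message and every $\theta\in\Lambda$, the error probability is at most

$$\eta_n+4K^2e^{-n\delta}. \tag{14}$$

This bound tends to zero and does not depend on $\theta$, so $\Lambda\subseteq\Lambda_\epsilon$ for large $n$. Since $\delta$, $P$ and $\Lambda$ were arbitrary, $C^{(\epsilon)}_{\rm cau}\ge C^{(\epsilon)}_{\rm str}\ge C^\star$.

*Converse.* Let $R>0$ be $(\epsilon,\gamma)$-achievable, let $0<\delta<R/3$, and take codes as in Definition 2.1. Send the message provided by the converse part of Lemma 3.3, with $r=R-2\delta$. By (10) and (12),

$$\Pr\nolimits_\theta\big(I(P_{\mathbf T},\mathbb W_\theta)>R-3\delta\big)\ge1-\epsilon-\xi_n\qquad\text{for all }\theta\in\Lambda_\epsilon, \tag{15}$$

where $\xi_n=\eta_n+Ke^{-n\delta}\to0$.

For a strategy code, $\mathbf T$ is a fixed word $\mathbf t_m$, and $P_{\mathbf t_m}\in\mathscr P_\Gamma$ by (4). Once $\xi_n<1-\epsilon$, (15) says that $I(P_{\mathbf t_m},\mathbb W_\theta)>R-3\delta$ on the whole set $\Lambda_\epsilon\in\Theta_\gamma$. Thus $C^\star\ge R-3\delta$, and letting $\delta\to0$ proves Part 1.

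For a causal code, we use that mutual information is nonnegative and concave in the input PD. With (15), this gives

$$I(\bar P_\theta,\mathbb W_\theta)\ge\mathbb E_\theta I(P_{\mathbf T},\mathbb W_\theta)\ge(1-\epsilon-\xi_n)(R-3\delta)\qquad\text{for all }\theta\in\Lambda_\epsilon. \tag{16}$$

The word $\mathbf T$ is a function of $\mathbf U$. So if $q_\theta$ does not depend on $\theta$, neither does $\bar P_\theta$, and this PD lies in $\mathscr P_\Gamma$ by (4). Hence $C^\star$ is at least the right side of (16). Letting $n\to\infty$ and then $\delta\to0$ proves Part 2. ∎

## IV. EXAMPLE: ENCODERS THAT USE PAST STATE ESTIMATES

### A. Channel Model

Let $\theta$ be uniform on $\{0,1\}$, let $S_i=\theta$, and let $V$ be constant. Take $\gamma=0$ and $\Gamma=\infty$. The input is a pair of bits $(j,b)$. The output is $b$ if $j=\theta$, and a fair coin otherwise.

We consider two laws for $U$. In both, some value $u_0$ has probability $1/2$ under each parameter. If a strategy has $a(u_0)=(j,b)$, then under $\theta=1-j$ it produces each output with probability at least $1/4$. So for every input PD, $H(Y_0|T)+H(Y_1|T)\ge h(1/4)$, where $Y_\theta$ is the output under $\theta$ and $h$ is the binary entropy. Since $\Theta_\gamma=\{\Theta\}$,

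$$C^\star\le\log2-\tfrac12h(1/4)<\log2. \tag{17}$$

### B. Estimates That Reveal the Parameter

Let $U_i$ equal $S_i$ with probability $1/2$, and an erasure $u_0$ otherwise. After $k$ letters the encoder knows $\theta$, except with probability $2^{-k}$. It then sets $j=\theta$ and sends $n-k$ uncoded bits.

The rate $\log2>C^\star$ is therefore achievable for every $\epsilon>0$. Thus [1, Thm. 2.2] is false if it is read as covering all causal encoders and all laws $q_\theta$ together.

### C. Estimates That Act as a Coin

Let the $U_i$ be fair bits, independent of $\theta$. The encoder sets $j=U_1$ throughout and sends $n$ uncoded bits. The error probability is at most $1/2$ for every message and both parameters.

Hence $C^{(1/2)}_{\rm cau}\ge\log2>C^\star$, and Part 2 of Theorem 2.2 cannot be improved to a strong converse. This is the mechanism behind Ahlswede's observation that compound channels have no strong converse under average error [18].

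## V. SUMMARY AND DISCUSSION

The proof uses nonnegativity of divergence, continuity and concavity of mutual information, Chebyshev's inequality, and the bound $K$ on the number of empirical PDs. The table shows what these replace.

| Step | Proof in [1] | Classical route [5], [7] | Section III |
|---|---|---|---|
| Size estimates | Cardinalities of typical sets and of their unions | Two-sided bounds for type classes and shells | Total weight at most $K$ |
| One code for all channels | Maximal codes and common images | Packing lemma by random selection and expurgation, then a sum over pairs of conditional types | The average (13) |
| One input PD in the converse | Built into admissible codes | Constant-composition subcode, then a single-channel strong converse | The lightest decoding set |
| Causal encoders | Not treated | A separate argument by Fano's inequality | The same inequality (15) |

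Neither the code in the direct part of Lemma 3.3 nor the message in its converse part is chosen with reference to a channel. For this reason $\Theta$ needs no topology and no finite approximation.

## APPENDIX

## PROOF OF PROPOSITION 2.3

*Converse.* For the message used in (16), write $\mathbf T=\mathbf t(\mathbf U)$ and put $F(q)=\sum_{\mathbf u}q^n(\mathbf u)P_{\mathbf t(\mathbf u)}$. This map is a polynomial in $q$, and $\bar P_\theta=F(q_\theta)$. By (4), it is allowed in (7). So (16) shows that (7) is at least $(1-\epsilon)C^{(\epsilon)}_{\rm cau}$. Now let $\epsilon\downarrow0$.

*Achievability.* Fix $\epsilon$, $F$ and $\Lambda$, and let $J$ be the infimum in (7). We may assume $J>0$. Mixing $F$ with a small amount of $P_0$ makes its cost strictly less than $\Gamma$, and by (9) changes $J$ arbitrarily little. We may therefore assume that the cost inequality is strict. Take $0<\delta<J/3$.

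For an integer $k$ and $\mathbf w\in\mathscr U^k$, let

$$\mathscr A_{\mathbf w}=\{\mathbf t\in\mathscr T^n:|P_{\mathbf t}-F(P_{\mathbf w})|\le1/k\}.$$

For fixed $k$ and large $n$, all these sets have weight at least $1/2$, by the law of large numbers and Lemma 3.1(a). Apply the direct part of Lemma 3.3 with $r=J-2\delta$, taking as indices the pairs $(m,\mathbf w)$ with $1\le m\le\lceil e^{n(J-3\delta)}\rceil$. This gives words $\mathbf t_{m,\mathbf w}\in\mathscr A_{\mathbf w}$ with disjoint decoding sets.

To send $m$, the encoder uses $a_0$ for $k$ letters, observes $\mathbf w=(U_1,\dots,U_k)$, and then sends $\mathbf t_{m,\mathbf w}$. The receiver decodes the pair from the last $n$ outputs and discards $\mathbf w$.

Chebyshev's inequality and the uniform continuity of $F$ give

$$\mathbb E_\theta\big|P_{\mathbf t_{m,\mathbf w}}-F(q_\theta)\big|\le\beta_k,$$

where $\beta_k\to0$ and $\beta_k$ does not depend on $\theta$, $m$ or $n$. Since $\Phi$ is bounded and the cost inequality is strict, we can fix $k$ so large that (4) holds for every message and $\beta_k\le\lambda\epsilon/2$.

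Let $\theta\in\Lambda$. By Markov's inequality and (9), the word sent has $I(P_{\mathbf t_{m,\mathbf w}},\mathbb W_\theta)>J-\delta$, except with probability at most $\epsilon/2$. Given $\mathbf w$, the last $n$ outputs have law $\mathbb W_\theta^n(\cdot|\mathbf t_{m,\mathbf w})$. As in (14), the error probability is therefore at most

$$\epsilon/2+\eta_n+4K^2\|\mathscr U\|^ke^{-n\delta},$$

which is below $\epsilon$ for large $n$. The rate tends to $J-3\delta$, and $\delta$ is arbitrary. ∎
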